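\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{cmr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\To}{\longrightarrow}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Selh}{\widehat{\operatorname{Sel}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\diw}{\operatorname{div}}
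\newcommand{\cov}{{\text{\rm f-cov}}}
\newcommand{\sol}{{\text{\rm f-sol}}}
\newcommand{\nil}{{\text{\rm f-nil}_2}}
\newcommand{\ab}{{\text{\rm f-ab}}}
\newcommand{\Ad}[2]{#1(\BA_{#2})_{\bullet}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Nilpotent descent and rational points]{Nilpotent descent and rational points on curves with quotients of positive rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve over a number field $k$ of degree $d$, with $n$ independent morphisms to an abelian variety $A$ such that $\Sha(k,A)$ has trivial divisible subgroup. Let $s$ be the rank of the subgroup of $\Pic(C)$ obtained by pulling back a symmetric ample line bundle along all linear combinations of these morphisms. We prove that if $n>(2d+2s+3)\rank A(k)$, then descent under finite nilpotent group schemes of class at most two determines $C(k)$ inside the adelic points. For rank zero, the hypothesis is that of a theorem of Stoll. The result applies to explicit families for quotients of arbitrary rank, including curves that have rational points and no quotient of rank zero. The proof combines $p$-adic heights with a transcendence argument.
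\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective geometrically connected curve over a number field $k$ of degree $d$. Given a torsor over $C$ under a finite $k$-group scheme, each rational point lifts to one of its twists. Stoll \cite{Stoll} studies the adelic points that have this property for all finite group schemes, for the solvable ones, or for the abelian ones. We also consider the group schemes that are nilpotent of class at most two. This gives sets
\[ C(k)\subset\Ad{C}{k}^\cov\subset\Ad{C}{k}^\sol\subset\Ad{C}{k}^\nil\subset\Ad{C}{k}^\ab . \]
Stoll conjectures that they all coincide when the genus is at least $2$. His main theorem \cite[Thm.~8.6]{Stoll} proves this when $C$ has a non-constant morphism to an abelian variety $A$ with $A(k)$ finite and $\Sha(k,A)_{\diw}=0$.

Our aim is to allow $A(k)$ to have any rank. Call $k$-morphisms $f_1,\dots,f_n:C\to A$ \emph{independent} if $f_a=\sum a_if_i$ is non-constant for all $0\ne a\in\Z^n$. Fix a symmetric ample line bundle $L$ on $A$, and set
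\begin{equation}\label{Defs}
 s=\rank\,\langle f_a^*L : a\in\Z^n\rangle ,
\end{equation}
where the subgroup is taken in $\Pic(C)$. Our main result, Thm.~\ref{Main}, reads as follows.

\medskip
{\em Assume that $f_1,\dots,f_n$ are independent, that $\Sha(k,A)_{\diw}=0$, and that
\[ n>(2d+2s+3)\rank A(k). \]
Then $C(k)=\Ad{C}{k}^\cov=\Ad{C}{k}^\sol=\Ad{C}{k}^\nil$.}
\medskip

When the rank is zero, one can take $n=1$ and recover Stoll's hypothesis. In general, the rank may exceed $\dim A$, and nothing is assumed about the Shafarevich--Tate group of the rest of the Jacobian. The hypothesis on $\Sha(k,A)$ serves only to bound Selmer ranks uniformly in the prime; the underlying statement at one prime, Thm.~\ref{OnePrime}, is unconditional. Here is a concrete case, see Examples~\ref{Ex}.

\medskip
{\em Let $E:y^2=h(x)=x(x^2+\alpha x+\beta)$ be an elliptic curve over $\Q$ of rank $r$ with $\Sha(\Q,E)_{\diw}=0$. Let $n\ge6r+2$, and let $c_1,\dots,c_n\in\Q^\times$ be such that the equations $y_i^2=h(c_ix)$, $1\le i\le n$, define a geometrically irreducible curve. Then its smooth projective model $C$ satisfies $\Ad{C}{\Q}^\nil=C(\Q)$.}
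\medskip

If $r>0$, some of these curves have rational points and map non-trivially to no abelian variety of rank zero (Prop.~\ref{NoRankZero}). Combined with the $p$-adic section conjecture \cite{OpenAI}, the main result also gives new cases of Grothendieck's section conjecture (Cor.~\ref{Section}). It falls short of Stoll's conjecture in two ways. In positive rank it needs coverings of class two, so it does not determine the Brauer set. Also, the requirement that $s$ be small compared with $n$ is a strong restriction on the curve.

\medskip
Much more is known over global function fields, see \cite{PV,Creutz}. Over number fields, the earlier results for projective curves of higher genus that we know of rest on a quotient of rank zero, on modularity, or on showing that the descent set is empty. For instance, Zhou \cite{Zhou} uses modularity to reduce the section conjecture for Fermat curves over $\Q$ to Stoll's theorem.

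The closest work to ours is that of Betts, Kumpitsch and L\"udtke \cite{BKL} and of Betts \cite{Betts}. The former deduce the sufficiency of finite descent from the statement that the Chabauty--Kim loci lie in one finite subscheme for almost all $p$. The latter uses unlikely intersections to prove such a statement for quadratic Chabauty loci in rank zero. We follow this strategy, and our contribution is a way of carrying it out in positive rank. Playing the number of morphisms against the rank is the idea of Dem'janenko \cite{Dem} and Manin \cite{Manin}. Their argument uses the real height of a rational point, which an adelic point does not have. We use $p$-adic heights instead, as in the quadratic Chabauty method of Balakrishnan and Dogra \cite{BD}, in a form close to \cite{EL,BMS}.

\medskip
Section~\ref{Prelim} fixes notation and states the results we quote. Section~\ref{AbVar} proves a transcendence theorem on abelian varieties. Local heights are constructed in Section~\ref{Local}, and Section~\ref{Desc} shows that an adelic point surviving nilpotent descent provides an input for the transcendence theorem. The main result and the examples are in Section~\ref{Curves}. Section~\ref{Disc} describes what remains open.

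\section{Preliminaries}\label{Prelim}

Curves over $k$ are smooth, projective and geometrically connected. As in \cite{Stoll}, $\Ad{X}{k}$ is the set of adelic points of a projective variety $X$, with each archimedean factor replaced by its set of connected components. A point $P=(P_v)$ \emph{survives} a torsor under a finite $k$-group scheme $G$ if it lifts to a twist. Equivalently, the classes of the fibers over the $P_v$ come from a single element of $H^1(k,G)$. The set $\Ad{X}{k}^\nil$ consists of the points surviving all torsors for which $G(\bar k)$ is nilpotent of class at most two.

For an abelian variety $A/k$, let $\Selh(k,A)$ be the inverse limit of the Selmer groups $\Sel^{(N)}(k,A)$. Its pro-$p$ part $\Sel_p(k,A)$ is a finitely generated $\Z_p$-module, whose rank we call $r_p$. If $\Sha(k,A)_{\diw}=0$, then $r_p=\rank A(k)$ for all $p$.

\begin{Theorem}[Stoll]\label{StollThm}
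Let $C/k$ be a curve of positive genus.
\begin{enumerate}
\item The map $\Selh(k,A)\to\Ad{A}{k}$ is injective, and every morphism $C\to A$ sends $\Ad{C}{k}^\ab$ into its image.
\item If $Z\subset C$ is a finite subscheme and $P\in\Ad{C}{k}^\ab$ has $P_v\in Z(k_v)$ for a set of places of density $1$, then $P\in Z(k)$.
\item If there is a non-constant morphism $C\to A$ with $A(k)$ finite and $\Sha(k,A)_{\diw}=0$, then $\Ad{C}{k}^\ab=C(k)$.
\end{enumerate}
\end{Theorem}

See \cite[Props.~3.7 and 5.9, \S6, Thms.~8.2 and 8.6]{Stoll}.

\begin{Theorem}[Habegger--Pila {\cite[Thm.~1.1]{HP}}]\label{HPThm}
Let $H$ be an abelian variety and $V\subset H$ a geometrically irreducible closed subvariety of dimension one, both defined over a number field. If $V$ lies in no proper algebraic subgroup of $H$, then only finitely many geometric points of $V$ lie in algebraic subgroups of codimension at least $2$.
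\end{Theorem}

The next statement is a weak form of the arithmetic Nullstellensatz, the first theorem in the introduction of \cite{DKS}. That theorem excludes constant polynomials, a case which is trivial here.

\begin{Theorem}[D'Andrea--Krick--Sombra]\label{Null}
Let $Y$ be a closed $\Q$-subvariety of pure dimension $t$ in an affine space, and let $T\ge1$. Consider at most $t+1$ integer polynomials $F_i$ of degree at most $T$, with coefficients of absolute value at most $\exp T$, and without common zero in $Y(\bar\Q)$. Then there are integer polynomials $G_i$ and an integer $\alpha\ne0$ such that $\alpha=\sum G_iF_i$ on $Y$ and $\log|\alpha|\le c(Y)\,T^{t+1}$.
\end{Theorem}

We also need notation for line bundles on powers of an abelian variety $A$. Let $L$ be a symmetric line bundle on $A$, rigidified at the origin. Isomorphisms of rigidified line bundles on an abelian variety are unique. Hence all diagrams formed from them commute, and we write them as equalities. One example is
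\begin{equation}\label{Par}
 L_{z+w}\otimes L_{z-w}=L_z^2\otimes L_w^2 .
\end{equation}
A column vector $a\in\Z^n$ defines a map $A^n\to A$, $z\mapsto a\cdot z=\sum a_iz_i$. We put $|a|=\max|a_i|$. Let $\CS$ be the additive group of symmetric integer $n\times n$ matrices. It has the basis $bb^\top$, where $b$ runs through the set $\CE$ of vectors $e_i$ and $e_i+e_j$, $i<j$. For $\kappa=\sum_{b\in\CE}\kappa_b\,bb^\top$, set
\[ M_\kappa=\bigotimes_{b\in\CE}(b^*L)^{\kappa_b}. \]
By the theorem of the cube, for $a\in\Z^n$ and any integer $n\times n$ matrix $g$,
\begin{equation}\label{Funct}
 a^*L=M_{aa^\top},\qquad g^*M_\kappa=M_{g^\top\kappa g}.
\end{equation}
The complement of the zero section of a line bundle $M$ is denoted $M^\times$.

\section{A transcendence result on abelian varieties}\label{AbVar}

In this section, $B$ is an abelian variety over $\Q$, and $L$ is the third power of a symmetric ample line bundle, rigidified at the origin. Then $L$ is very ample and normally generated \cite[Thm.~7.3.1]{BL}. Fix a basis $\theta_1,\dots,\theta_l$ of $H^0(B,L)$ and a prime $p$.

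\begin{Definition}
A \emph{net} over a point $z$ of $B^n$ is a family $\tau$ of nonzero vectors $\tau_\kappa\in(M_\kappa)_z$, $\kappa\in\CS$, with $\tau_{\kappa+\kappa'}=\tau_\kappa\otimes\tau_{\kappa'}$. Nets are the points of a $\Q$-variety $\CT$, a torsor over $B^n$ under the torus with character group $\CS$. We write $\tau(a)=\tau_{aa^\top}\in L_{a\cdot z}$ and define regular functions on $\CT$ by
\[ W_{j,a}(\tau)=\theta_j(a\cdot z)/\tau(a). \]
A net $\tau\in\CT(\Q_p)$ \emph{depends on $r$ parameters} if there are a homomorphism $\lambda:\Z^n\to\Z_p^r$ and series $\Theta_j\in\Q\otimes\Z_p[[pX_1,\dots,pX_r]]$ such that $W_{j,a}(\tau)=\Theta_j(\lambda a)$ for all $j$ and $a$.
\end{Definition}

The name is borrowed from Stange's elliptic nets \cite{Stange}. We will show that a net cannot both depend on few parameters and have small transcendence degree. The method is Schneider's, with an auxiliary function in the style of Waldschmidt \cite{Wald81}. It ends with a Nullstellensatz, as in the work of Masser and W\"ustholz \cite{MW}. For earlier applications of transcendence to $p$-adic heights and $p$-adic ranks, see \cite{Bertrand,Wald11}.

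We begin with a zero estimate. Its proof follows the pattern of \cite{MW,Philippon}. We give it in full, since we need the degree to stay bounded in the abelian direction of a non-split semiabelian variety. Write $[S]=\{0,\dots,S\}^n$.

\begin{Lemma}\label{Zero}
For each $n\ge1$ there is an integer $c_1$ with the following property. Let $z\in B(\bar\Q)^n$ have $\Z$-linearly independent entries, and let $\tau$ be a net over $z$. Let $S\ge1$, and let $(q_b)_{b\in[S]}$ be integers, not all zero. Then there are $j$ and $a\in[c_1S]$ such that $\sum_bq_bW_{j,a+b}(\tau)\ne0$.
\end{Lemma}

\begin{proof}
We work over $\bar\Q$, and $t_w$ denotes translation by $w$.

(i) \emph{A semiabelian variety.}
Let $P_b=t_{b\cdot z}^*L\otimes L^{-1}\in\Pic^0(B)$, rigidified by $\tau(b)$. Then $P_{b+b'}=P_b\otimes P_{b'}$, and $P_b^\times$ is a commutative algebraic group extending $B$ by $\Gm$. The fiber product $G$ of the $P_{e_i}^\times$ over $B$ is an extension of $B$ by $\Gm^n$, of dimension $D=\dim B+n$. A point $\gamma\in G$ above $w\in B$ is a family of nonzero vectors $\gamma_b\in(P_b)_w$ that is multiplicative in $b$.

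Both the identifications $P_{b+b'}=P_b\otimes P_{b'}$ and the group laws are specializations of the isomorphism in the theorem of the cube. Under this isomorphism,
\[ \tau(a+a'+a'')\,\tau(a)\,\tau(a')\,\tau(a'')=\tau(a+a')\,\tau(a+a'')\,\tau(a'+a''), \]
because the corresponding identity holds in $\CS$. Hence $\gamma(a)_b=\tau(a+b)/\tau(a)$ defines a homomorphism $\Z^n\to G$, $a\mapsto\gamma(a)$, that lifts $a\mapsto a\cdot z$. Consider the sections
\[ \Phi_j(\gamma)=\sum_{b\in[S]}q_b\,\theta_j(w+b\cdot z)/\gamma_b\in L_w \]
of the pull-back of $L$ to $G$, and let $Z_0$ be their common zero set. We have
\[ \Phi_j(\gamma(a))=\tau(a)\sum_bq_bW_{j,a+b}(\tau). \]
On each fiber of $G\to B$, some $\Phi_j$ is a nonzero Laurent polynomial, since the $\theta_j$ have no common zero. So $Z_0$ contains no fiber.

(ii) \emph{Degrees.}
For $b\in[S]$ and $\vartheta\in H^0(B,L^2\otimes P_b)$, call $\vartheta(w)/\gamma_b$ a section of weight $b$. The bundles $L^2\otimes P_b$ are very ample, so these sections define an immersion of $G$ into a projective space. Degrees will refer to closures in this space. The Hilbert function of $G$ at $m$ is at most
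\[ \sum_{b\in[mS]}h^0(L^{2m}\otimes P_b)=(mS+1)^n(2m)^{\dim B}\,l . \]
Therefore $\deg G\le c_2S^n$, where $c_2=D!\,2^{\dim B}l$.

Every translate of $Z_0$ is a linear section of $G$. Indeed, the translate of $\Phi_j$ by a point above $w'$ has the form $\sum_b\vartheta_b(w)/\gamma_b$ with $\vartheta_b\in H^0(t_{w'}^*L\otimes P_b)$. Multiplying it by the sections of the globally generated bundle $t_{-w'}^*L$ gives linear forms with the same common zeros.

Let $H\subset G$ be a connected algebraic subgroup. Let $B_H$ be its image in $B$, and put $g'=\dim B_H$ and $u=\dim(H\cap\Gm^n)$. We claim that each coset of $H$ has degree at least $2^{-D}S^u$. Choose $u$ coordinates of $\Gm^n$ that restrict to independent characters of $(H\cap\Gm^n)^0$. For each $b\in[mS]$ supported on these coordinates, choose a product of $m$ of our sections that has total weight $b$ and is not identically zero on the coset. Multiply it by all forms of degree $m$ in the sections of weight zero. On the coset, this yields a space of dimension at least $\binom{m+g'}{g'}$. The spaces for different $b$ are independent, since $(H\cap\Gm^n)^0$ acts on them by different characters. So the Hilbert function of the coset at $2m$ is at least $(mS)^um^{g'}/g'!$. As $\dim H=u+g'$, the claim follows.

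(iii) \emph{The image of $\Z^n$ in $G/H$ has rank at least $n-u$.}
The characters $b\in\Z^n$ that are trivial on $H\cap\Gm^n$ form a group of rank $n-u$. For such a $b$, the map $\gamma\mapsto\gamma_b$ on $H$ descends to a trivialization of $P_b|_{B_H}$. Suppose that also $\gamma(b)\in H$. Then $b\cdot z\in B_H$, and translation by this point preserves the ample class $L|_{B_H}$. So $b\cdot z$ is torsion, which forces $b=0$.

(iv) \emph{Conclusion.}
Fix an integer $c_3>2^Dc_2$, and put $c_1=Dc_3$ and $S'=c_3S$. Assume that $\gamma([DS'])\subset Z_0$. The sets
\[ Z_i=\bigcap_{a\in[iS']}\bigl(Z_0-\gamma(a)\bigr),\qquad 0\le i\le D, \]
decrease, contain $0$, and have dimension less than $D$. So $\dim Z_i=\dim Z_{i+1}$ for some $i<D$. Let $V$ be a component of $Z_{i+1}$ of this dimension, let $H$ be the identity component of its stabilizer, and set
\[ \Sigma=\{\gamma\in G:\gamma+V\subset Z_i\}=\bigcap_{v\in V}(Z_i-v). \]
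For $\gamma\in\Sigma$, the translate $\gamma+V$ is a component of $Z_i$. Thus $\Sigma$ is a finite union of cosets of $H$. It contains $\gamma([S'])$, so by (iii) there are at least $(S')^{n-u}$ of them. Since $\Sigma$ is a linear section of $G$, B\'ezout's inequality and (ii) give
\[ (c_3S)^{n-u}\,2^{-D}S^u\le\deg G\le c_2S^n . \]
But $u<n$, because $V\subset Z_0$ contains no fiber of $G\to B$. This contradicts the choice of $c_3$.
\end{proof}

Let $Y$ be a closed $\Q$-subvariety of an affine space, with a morphism $Y\to\CT$. Say that a family of regular functions on $Y$ has \emph{size at most $T$} if there is a positive integer $\delta\le\exp T$ such that $\delta$ times each of them is given by an integer polynomial of degree at most $T$, the absolute values of whose coefficients sum to at most $\exp T$.

\begin{Lemma}\label{Size}
On $Y$, the family of all $W_{j,a}$ with $|a|\le S$ has size $O(S^2)$.
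\end{Lemma}

\begin{proof}
By \eqref{Par} and normal generation, there are biquadratic forms $R_{ji}$ over $\Q$ such that $\theta_j(z+w)\theta_i(z-w)=R_{ji}(\theta(z),\theta(w))$. For $\varepsilon\in\{0,1\}^n$, the functions $W_{i,\varepsilon}$ have no common zero, so $\sum_ig_{i,\varepsilon}W_{i,\varepsilon}=1$ for some regular functions $g_{i,\varepsilon}$ on $Y$. Every $a$ with $|a|\le2S$ can be written as $b'+b$, with $|b|,|b'|\le S$ and $\varepsilon=b'-b\in\{0,1\}^n$. Since $\tau(a)\tau(\varepsilon)=\tau(b')^2\tau(b)^2$, we obtain
\[ W_{j,a}=\sum_ig_{i,\varepsilon}\,R_{ji}(W_{\bullet,b'},W_{\bullet,b}). \]
The sizes therefore satisfy $T(2S)\le4T(S)+O(1)$.
\end{proof}

\begin{Theorem}\label{Trans}
Let $Y$ be an integral affine $\Q$-variety of dimension $t$ with a morphism $Y\to\CT$. Assume that for every $y\in Y(\bar\Q)$, the $n$ entries of the image of $y$ in $B^n$ generate a group of rank at least $\rho$. If the net attached to some $\omega\in Y(\Q_p)$ depends on $r$ parameters, then
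\[ \rho\le2(t+1)r . \]
\end{Theorem}

\begin{proof}
We may assume $\rho\ge1$. Embed $Y$ in an affine space so that $\omega$ has coordinates in $\Z_p$. Choose $c_0$ such that all $p^{c_0}\Theta_j$ lie in $\Z_p[[pX_1,\dots,pX_r]]$. This ring is stable under translations of the variables by $\Z_p^r$. Modulo $p^U$, its elements are determined by the coefficients of degree less than $U$, of which there are at most $U^r$.

Let $S$ be a large integer; implied constants will not depend on it. Put
\[ U=\bigl\lfloor\bigl(S^{\rho+2}/(l\log p)\bigr)^{1/(r+1)}\bigr\rfloor . \]
Let $I\subset\{1,\dots,n\}$ have $\rho$ elements, and let $b$ run through the vectors in $[S]$ supported on $I$. There are more than $\exp(S^{\rho+2})\ge p^{lU^{r+1}}$ families of integers between $0$ and $\exp(S^2)$ indexed by these $b$. By the pigeonhole principle, there are integers $q_{I,b}$, not all zero and of absolute value at most $\exp(S^2)$, such that
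\[ \sum_bq_{I,b}\,p^{c_0}\Theta_j(X+\lambda b)\equiv0\pmod{p^U} \]
coefficientwise, for all $j$. Substituting $X=\lambda a$, we see that the functions
\[ F_{I,j,a}=\sum_bq_{I,b}W_{j,a+b},\qquad a\in[c_1S], \]
take values in $p^{U-c_0}\Z_p$ at $\omega$. Here $c_1$ is the constant of Lemma~\ref{Zero} for $\rho$ points. At each $y\in Y(\bar\Q)$, the entries indexed by some $I$ are independent. Applying the lemma to the net restricted to these entries shows that the $F_{I,j,a}$ have no common zero in $Y(\bar\Q)$.

There are $S^{O(1)}$ of these functions, and their size is $O(S^2)$ by Lemma~\ref{Size}. Clear their common denominator. We can replace them by at most $t+1$ integer linear combinations, with coefficients $S^{O(1)}$, that still have no common zero. Indeed, choose the combinations one at a time. At each stage, the zero set of those already chosen has $S^{O(1)}$ components by B\'ezout's inequality. To lower its dimension, the next coefficient vector only has to avoid that many proper linear subspaces.

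Thm.~\ref{Null} now gives an integer $\alpha\ne0$ with $\log|\alpha|\ll S^{2t+2}$. Evaluating its identity at $\omega$ shows that $p^{U-c_0}$ divides $\alpha$. So $U\ll S^{2t+2}$, and letting $S\to\infty$, we find
\begin{equation}\label{Weak}
 \rho\le2(t+1)r+2t .
\end{equation}

To remove the last term, pass to $B^m$ with the bundle $L^{\boxtimes m}$. A point $z\in B^n$ gives $nm$ points of $B^m$, by placing one $z_i$ in one factor and $0$ in the others. A net over $z$ gives a net over these points, whose vector at a symmetric $nm\times nm$ matrix is $\tau_\kappa$, with $\kappa$ the sum of the $m$ diagonal blocks. The functions attached to the new net are the products $W_{j_1,a_1}\cdots W_{j_m,a_m}$. So the hypotheses hold for the same $Y$ and $\omega$, with $m\rho$ and $mr$ in place of $\rho$ and $r$. Apply \eqref{Weak}, divide by $m$, and let $m\to\infty$.
\end{proof}

\section{Local heights}\label{Local}

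Let $A$ be an abelian variety over $k$ with a symmetric rigidified line bundle $L$. Fix a prime $p$ and an integer $n\ge1$. The constructions in this section are standard in the theory of $p$-adic heights, compare \cite{MT,BMS}. We include them because we need them for all reduction types, with bounded denominators.

Normalize the $p$-adic logarithm by $\log p=0$. For finite places $v$, define $\chi_v:k_v^\times\to\Z_p$ by
\[ \chi_v(c)=\log\Nm_{k_v/\Q_p}(c)\quad(v\mid p),\qquad
   \chi_v(c)=-\ord_v(c)\log\Nm(v)\quad(v\nmid p). \]
Then $\sum_v\chi_v(c)=0$ for $c\in k^\times$.

\begin{Lemma}\label{Sigma}
For $v\mid p$, there are an open subgroup $U_v\subset A(k_v)$ and a nowhere vanishing analytic section $\sigma_v$ of $L$ over $U_v$ such that
\[ \sigma_v(z+w)\sigma_v(z-w)=\sigma_v(z)^2\sigma_v(w)^2 \]
under \eqref{Par}. They can be chosen so that the induced sections $\sigma_{v,\kappa}$ of $M_\kappa$ over $U_v^n$ satisfy $\sigma_{v,aa^\top}(z)=\sigma_v(a\cdot z)$ for all $a\in\Z^n$.
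\end{Lemma}

\begin{proof}
Use the logarithm of $A$ as a coordinate near $0$. Take an analytic section $\sigma$ near $0$ with $\sigma(0)=1$. Multiplying it by $(\sigma(-z)/\sigma(z))^{1/2}$, we make it even. The series
\[ R(z,w)=\log\frac{\sigma(z+w)\sigma(z-w)}{\sigma(z)^2\sigma(w)^2} \]
vanishes for $z=0$ and for $w=0$, and it is even in $w$. So it has no terms of degree at most $2$. Write $R(z,z)=\sum_{i\ge3}R_i(z)$ with $R_i$ homogeneous of degree $i$. The series $\sum R_i/(2^i-4)$ converges near $0$, since $|2^i-4|_p\ge2^{-i}$. The section $\sigma_v=\sigma\exp(-\sum R_i/(2^i-4))$ satisfies $\sigma_v(2z)=\sigma_v(z)^4$. Its series $R'$ therefore satisfies $R'(2z,2w)=4R'(z,w)$, and it still has no terms of degree $2$. Hence $R'=0$, which gives the first assertion.

For $z\in U_v^n$, the function $q(a)=\sigma_v(a\cdot z)/\sigma_{v,aa^\top}(z)$ satisfies the parallelogram law $q(a+b)q(a-b)=q(a)^2q(b)^2$. Shrink $U_v$ so that $q(a)\in1+p^2\CO_v$ for $|a|\le1$. Halving $a$ as in the proof of Lemma~\ref{Size} shows that this holds for all $a$. The group $1+p^2\CO_v$ is torsion-free, so $q$ is a quadratic form. It is trivial on $\CE$, hence trivial.
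\end{proof}

A \emph{local height} on a line bundle $M$ is a function $\psi:M^\times(k_v)\to\Q_p$ with $\psi(c\eta)=\chi_v(c)+\psi(\eta)$ for $c\in k_v^\times$. Local heights can be pulled back, dualized and tensored. So one on $L$ induces one on each $M_\kappa$, which we denote by the same symbol.

\begin{Lemma}\label{Heights}
There are an integer $m\ge1$ and, for all finite $v$, local heights $\psi_v$ on $L$ with values in $m^{-2}\chi_v(k_v^\times)$, such that:
\begin{enumerate}
\item the identifications \eqref{Funct} respect the induced local heights;
\item for almost all $v$, $\psi_v$ vanishes on the generators of the fibers of a fixed integral model of $L$;
\item for $v\mid p$, we have $\psi_v\circ\sigma_v=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Call a local height over a subgroup of $A(k_v)$ quadratic if \eqref{Par} respects it. It then satisfies (1) over that subgroup. Indeed, at a given point, the discrepancy for $a^*L=M_{aa^\top}$ satisfies the parallelogram law in $a$ and vanishes on $\CE$. The second identification in \eqref{Funct} follows from the first.

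Choose a finite set $\Sigma$ of finite places, containing those above $p$, outside which $A$ has good reduction and $L$ and \eqref{Par} extend to the model. For $v\notin\Sigma$, condition (2) defines a quadratic local height.

For $v\in\Sigma$, there is a quadratic local height $\psi_v^0$ over an open subgroup $U_v$, with values in $\chi_v(k_v^\times)$. If $v\mid p$, define it by (3). If $v\nmid p$, let it vanish on a continuous section $\sigma$ with $\sigma(0)=1$. This works because $\sigma(z+w)\sigma(z-w)/\sigma(z)^2\sigma(w)^2$ is a unit for $z,w$ near $0$. Choose $m$ with $mA(k_v)\subset U_v$ for all $v\in\Sigma$. For nonzero $\eta\in L_z$, put $\psi_v(\eta)=m^{-2}\psi_v^0(\eta^{m^2})$, using $L_z^{m^2}=L_{mz}$. This is a quadratic local height over $A(k_v)$. It extends $\psi_v^0$, by property (1) for $\psi_v^0$.
\end{proof}

\section{Nilpotent descent and heights}\label{Desc}

Let $F=(f_1,\dots,f_n):C\to A^n$ be a morphism, let $L$ be the third power of a symmetric ample line bundle on $A$, and let $s$ be as in \eqref{Defs}. Fix a prime $p$ and a point $P\in\Ad{C}{k}^\nil$.

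By Thm.~\ref{StollThm}(1), each $f_i(P)$ is an element of $\Selh(k,A)$. We assume in this section that the pro-$p$ components of these elements generate a torsion-free $\Z_p$-module. This can be arranged by replacing $F$ with a multiple. Identify that module with $\Z_p^r$, so that $r\le r_p$. The components are then the columns of an $r\times n$ matrix $\lambda$, which defines a surjection $\Z_p^n\to\Z_p^r$.

Let $K\subset\CS$ be the subgroup of all $\kappa$ such that $F^*M_\kappa$ is trivial. Then $\CS/K$ has rank $s$. For $\kappa\in K$, choose a nowhere vanishing section $\varepsilon_\kappa$ of $F^*M_\kappa$, and put
\[ \phi(\kappa)=\sum_{v\nmid\infty}\psi_v\bigl(\varepsilon_\kappa(P_v)\bigr). \]
The sum is finite by Lemma~\ref{Heights}(2). Since $\varepsilon_\kappa$ is unique up to $k^\times$, the product formula shows that $\phi$ is a well-defined homomorphism $K\to\Q_p$.

The next statement is the analogue, for adelic points, of the identity behind quadratic Chabauty. Its proof is the only place where we use non-abelian coverings.

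\begin{Proposition}\label{Recip}
There is a linear form $\ell$ on the symmetric $r\times r$ matrices over $\Q_p$ such that $\phi(\kappa)=\ell(\lambda\kappa\lambda^\top)$ for all $\kappa\in K$.
\end{Proposition}

\begin{proof}
We have to show that the linear extension of $\phi$ to $K\otimes\Z_p$ vanishes on the kernel of $\kappa\mapsto\lambda\kappa\lambda^\top$. By approximation, it suffices to prove for $\kappa\in K$ and every power $N$ of $p$ that
\begin{equation}\label{Cong}
 \lambda\kappa\lambda^\top\equiv0\pmod N\quad\Longrightarrow\quad\phi(\kappa)\in Nm^{-2}\Z_p .
\end{equation}
By Lemma~\ref{Heights}(1), we may change coordinates on $A^n$ by an element of $\GL_n(\Z)$. Using column operations, we arrange that the first $j=n-r$ columns of $\lambda$ are divisible by $N$. Then $f_1(P),\dots,f_j(P)$ have trivial image in $\Sel^{(N)}(k,A)$, and the lower right $r\times r$ block of $\kappa$ is divisible by $N$. Let $\pi$ be the diagonal matrix with $j$ entries $N$ followed by $r$ entries $1$. Then $\pi\kappa\pi=N\kappa'$ with $\kappa'\in\CS$, so
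\[ \pi^*M_\kappa=M_{\kappa'}^N . \]

The everywhere locally trivial classes in $H^1(k,A[p^i])$ form finite groups, whose inverse limit is zero by Thm.~\ref{StollThm}(1). Hence there is a power $N'\ge N$ of $p$ such that the map $H^1(k,A[N'])\to H^1(k,A[N])$ kills all such classes. Write $N'=\pi\pi'$ as endomorphisms of $A^n$, and put
\[ M'=\pi'^*M_{\kappa'}=M_\kappa^{N'^2/N}. \]
We have a tower of finite \'etale maps
\[ V=M'^\times\To M_{\kappa'}^\times\To(\pi^*M_\kappa)^\times\To M_\kappa^\times . \]
The outer ones are base changes of $\pi'$ and $\pi$, and the middle one is the $N$th power map on the fibers.

The composite is geometrically Galois, with a finite theta group \cite[\S23]{Mumford} as its group. To see this, note that $M'$ is an $N'$th power. So translation by any point of $A^n[N']$ lifts over $\bar k$ to an automorphism of $M'$ that is linear on the fibers. Its $N$th power differs by a constant from the natural action on $M'^N=[N']^*M_\kappa$, and we can rescale it to remove the constant. Thus $V\to M_\kappa^\times$ is a torsor under a finite $k$-group scheme $G$, which is a central extension of $A^n[N']$ by $\mu_N$.

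The point $P$ survives the pull-back of this torsor along $\varepsilon_\kappa:C\to M_\kappa^\times$. So there is $\xi\in H^1(k,G)$ such that every $\varepsilon_\kappa(P_v)$ lifts to the twist $V_\xi$. The image of $\xi$ in $H^1(k,A^n[N'])$ agrees at all places with the Selmer class of $F(P)$. By the choice of $N'$, its further image under $\pi'$ in $H^1(k,\ker\pi)=H^1(k,A[N])^j$ equals the Selmer class of $(f_1(P),\dots,f_j(P))$, which is zero.

Therefore $\xi$ comes from $H^1(k,G_1)$, where $G_1=\ker(G\to\ker\pi)$ is the group of $V\to(\pi^*M_\kappa)^\times$. It follows that $V_\xi\to M_\kappa^\times$ factors through a twist of the $\mu_N$-torsor in the middle of the tower. Such a twist has the form $\eta\mapsto\alpha\eta^N$ with $\alpha\in k^\times$. So for every finite $v$ there is $\eta_v\in M_{\kappa'}^\times(k_v)$ such that $\alpha\eta_v^N$ maps to $\varepsilon_\kappa(P_v)$. By Lemma~\ref{Heights},
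\[ \psi_v\bigl(\varepsilon_\kappa(P_v)\bigr)-\chi_v(\alpha)=N\psi_v(\eta_v)\in Nm^{-2}\Z_p . \]
Summing over $v$ proves \eqref{Cong}.
\end{proof}

We now restrict scalars. Put $X=R_{k/\Q}C$ and $B=R_{k/\Q}A$, and write $F:X\to B^n$ also for the induced morphism. The norm $\Nm L$ is a line bundle on $B$. Over $\bar\Q$ it is the exterior product of the conjugates of $L$, so Section~\ref{AbVar} applies to it. The bundles on $B^n$ attached to it are the $\Nm M_\kappa$. Let $P_p=(P_v)_{v\mid p}\in X(\Q_p)$.

\begin{Proposition}\label{Net}
There are an integer $\nu\ge1$ and a net $\tau\in\CT(\Q_p)$ over $\nu F(P_p)$ such that $\tau$ depends on $r$ parameters, and the field of definition of $(P_p,\tau)$ has transcendence degree at most $d+s$ over $\Q$.
\end{Proposition}

\begin{proof}
The norms of the $\sigma_v$ multiply to an analytic section $\sigma$ of $\Nm L$ over the open subgroup $U=\prod_{v\mid p}U_v$ of $B(\Q_p)$. It has the properties in Lemma~\ref{Sigma}. Take $\nu$ divisible by $m$ and by a high power of $p$, and such that $z=\nu F(P_p)\in U^n$. Define
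\[ \tau_\kappa=\exp\bigl(\nu^2\ell(\lambda\kappa\lambda^\top)\bigr)\,\sigma_\kappa(z),\qquad\kappa\in\CS . \]
This is a net over $z$.

For $v\mid p$, the logarithm of $A(k_v)$ factors through the pro-$p$ completion. Hence $\log_B f_a(P_p)=\Lambda(\lambda a)$ for a linear map $\Lambda$. Near $0$, the function $\theta_j/\sigma$ is a convergent power series $\vartheta_j$ in $\log_B$. So $W_{j,a}(\tau)=\Theta_j(\lambda a)$, where
\[ \Theta_j(x)=\vartheta_j\bigl(\nu\Lambda(x)\bigr)\exp\bigl(-\nu^2\ell(xx^\top)\bigr). \]
When $\nu$ is sufficiently divisible by $p$, this series lies in $\Q\otimes\Z_p[[px_1,\dots,px_r]]$.

For $\kappa\in K$, we can view $(\Nm\varepsilon_\kappa)(P_p)^{\nu^2}$ as a vector in the fiber of $\Nm M_\kappa$ at $z$. It is defined over $\Q(P_p)$. By Prop.~\ref{Recip} and Lemma~\ref{Heights},
\begin{align*}
 \log\frac{\tau_\kappa}{(\Nm\varepsilon_\kappa)(P_p)^{\nu^2}}
 &=\nu^2\phi(\kappa)-\nu^2\sum_{v\mid p}\psi_v\bigl(\varepsilon_\kappa(P_v)\bigr)\\
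 &=\nu^2\sum_{v\nmid p\infty}\psi_v\bigl(\varepsilon_\kappa(P_v)\bigr)\in\log\Q^\times .
\end{align*}
So the quotient is a rational number times a root of unity, and $\tau_\kappa$ is algebraic over $\Q(P_p)$. Since $\CS/K$ has rank $s$ and $\dim X=d$, the bound follows.
\end{proof}

\section{Rational points on curves}\label{Curves}

Let $f_1,\dots,f_n:C\to A$ be independent, and let $s$ be given by \eqref{Defs} for some symmetric ample $L$. Let $e$ be the maximum of $\rank\Hom_k(E,A)$ over the elliptic curves $E/k$ that receive a non-constant morphism from $C$, with $e=0$ if there are none. Define
\[ Z=\bigl\{y\in C(\bar k):\rank\,\langle f_1(y),\dots,f_n(y)\rangle<n-e\bigr\}. \]
Neither $s$ nor $Z$ changes if we replace $L$ by a power or $F=(f_1,\dots,f_n)$ by a nonzero multiple.

\begin{Lemma}\label{Finite}
The set $Z$ is finite.
\end{Lemma}

\begin{proof}
Let $H$ be the smallest algebraic subgroup of $A^n$ containing $F(C)$. It is defined over $k$, and after replacing $F$ by a multiple, it is connected. For $y\in Z$, there are $e+1$ independent vectors $a$ with $f_a(y)=0$. They define a nonzero $k$-homomorphism $H\to A^{e+1}$ that kills $F(y)$. Its image is not an elliptic curve $E$, since $C$ would map onto $E$ and the $e+1$ projections $E\to A$ would be independent. So its kernel has codimension at least $2$. Now apply Thm.~\ref{HPThm}, noting that $F$ has finite fibers.
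\end{proof}

Since $Z$ is Galois stable, we regard it as a finite subscheme of $C$. The following result assumes nothing about Shafarevich--Tate groups.

\begin{Theorem}\label{OnePrime}
Let $p$ be a prime such that
\begin{equation}\label{Ineq}
 n>2(d+s+1)\,r_p+e .
\end{equation}
Then every $P\in\Ad{C}{k}^\nil$ has $P_v\in Z(k_v)$ for all $v\mid p$. If \eqref{Ineq} holds for a set of primes of density $1$, then $\Ad{C}{k}^\nil=C(k)$.
\end{Theorem}

\begin{proof}
We can assume that $F$ and $L$ are as in Section~\ref{Desc}. Suppose that $P_v\notin Z(k_v)$ for some $v\mid p$. Then $P_p$ is not in the closed subscheme $Z'=R_{k/\Q}Z$ of $X$. Take $\nu$ and $\tau$ from Prop.~\ref{Net}. The Zariski closure of $\omega=(P_p,\tau)$ in the $\Q$-variety $X\times\CT$ is integral of dimension at most $d+s$, and $\omega$ lies over its generic point. Let $Y$ be a non-empty affine open subset of it whose image in $X$ avoids $Z'$. Then $\omega\in Y(\Q_p)$.

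At a point of $Y(\bar\Q)$ above $y\in X(\bar\Q)$, the net lies over $\nu F(y)$. The point $y$ is a tuple of points on the conjugates of $C$, and at least one of them is outside the corresponding conjugate of $Z$. So the entries of $\nu F(y)$ generate a group of rank at least $n-e$. Thm.~\ref{Trans} gives $n-e\le2(d+s+1)r_p$, contrary to \eqref{Ineq}.

The second assertion follows from the first, by Lemma~\ref{Finite} and Thm.~\ref{StollThm}(2).
\end{proof}

\begin{Theorem}\label{Main}
Let $C$ be a curve over a number field $k$ of degree $d$. Let $f_1,\dots,f_n$ be independent morphisms from $C$ to an abelian variety $A$ with $\Sha(k,A)_{\diw}=0$, and let $s$ be as in \eqref{Defs}. If
\[ n>(2d+2s+3)\rank A(k), \]
then $\Ad{C}{k}^\nil=C(k)$. In particular, $C$ is excellent with respect to solvable coverings in the sense of \cite{Stoll}.
\end{Theorem}

\begin{proof}
We have $r_p=\rank A(k)$ for all $p$. If $e\le\rank A(k)$, then Thm.~\ref{OnePrime} applies. Otherwise, $C$ maps onto an elliptic curve $E$ with $\rank\Hom_k(E,A)>\rank A(k)$. Evaluation at a point of infinite order of $E(k)$ would embed $\Hom_k(E,A)$ into $A(k)$, so $E(k)$ is finite. Also $E$ is an isogeny factor of $A$, so $\Sha(k,E)_{\diw}=0$. Now Thm.~\ref{StollThm}(3) applies.
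\end{proof}

\begin{Corollary}\label{Section}
In the situation of Thm.~\ref{Main}, let $C$ have genus at least $2$. Then every section of $\pi_1(C)\to\operatorname{Gal}(\bar k/k)$ that comes from a local point at every place comes from a point of $C(k)$.
\end{Corollary}

\begin{proof}
Let $C'\to C$ be a connected finite \'etale covering to which the section lifts. Then $C'$ is geometrically connected, and the lifted section again comes from local points. So $\Ad{C'}{k}^\cov\ne\emptyset$, see \cite{HarariStix}. The hypotheses of Thm.~\ref{Main} pass to $C'$, since $s$ cannot increase. Hence every such $C'$ has a rational point. As $C(k)$ is finite, Tamagawa's limit argument shows that the section comes from $C(k)$; see \cite{Tamagawa} or \cite[Lemmas~2.1 and 2.2]{Zhou}.
\end{proof}

The local condition is automatic at real places \cite[Cor.~3.13]{Mochizuki}, and at finite places by the main theorem of the preprint \cite{OpenAI}. With these results, the full section conjecture holds for $C$.

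We now construct curves with $s=1$ and $n$ arbitrarily large.

\begin{Proposition}\label{Family}
Let $D/k$ be a curve of genus $g\ge1$ with Jacobian $A$. Let $u\in k(D)$ have divisor $m(Q_0-Q_\infty)$, where $m\ge1$ and $Q_0,Q_\infty\in D(k)$ are distinct. Assume that $K_D-(2g-2)Q_\infty$ is torsion in $\Pic(D)$. Let $g_1,\dots,g_n:C\to D$ be morphisms such that $u\circ g_i=c_ix$, with $x\in k(C)$ non-constant and $c_1,\dots,c_n\in k^\times$ distinct. Then the morphisms $f_i=[g_i-Q_\infty]:C\to A$ are independent, and $s=1$ for a suitable $L$.

In particular, if $\Sha(k,A)_{\diw}=0$ and $n>(2d+5)\rank A(k)$, then $\Ad{C}{k}^\nil=C(k)$.
\end{Proposition}

\begin{proof}
Embed $D$ in $A$ using $Q_\infty$. Let $\Theta$ be the corresponding theta divisor, and take $L=\CO(\Theta+[-1]^*\Theta)$. We write classes additively, modulo torsion. By \cite[Thm.~A.8.2.1]{HindrySilverman}, $L$ restricts to $K_D+2Q_\infty=2gQ_\infty$ on $D$, and
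\[ (f_i+f_j)^*L-f_i^*L-f_j^*L=2\bigl(g_i^*Q_\infty+g_j^*Q_\infty-(g_i,g_j)^*\Delta\bigr), \]
where $\Delta\subset D\times D$ is the diagonal. The divisor $H=g_i^*Q_\infty$ does not depend on $i$, since $mH$ is the polar divisor of $x$.

For $i\ne j$, the maps $g_i$ and $g_j$ agree exactly at the zeros and poles of $x$. Over $\bar k$, choose a formal parameter $w$ at $Q_0$ with $w^m=u$. At a zero of $x$, the quotient $(w\circ g_i)/(w\circ g_j)$ is an $m$th root of $c_i/c_j$, so it is a constant different from $1$. Hence $w\circ g_i-w\circ g_j$ vanishes to the same order as $w\circ g_i$. The same argument works at the poles. Therefore $(g_i,g_j)^*\Delta=g_i^*(Q_0+Q_\infty)$, which has class $2H$.

So the cross terms vanish, and $f_a^*L=2g(a_1^2+\dots+a_n^2)H$. This gives $s=1$, and it shows that $f_a$ is non-constant for $a\ne0$.
\end{proof}

\begin{Examples}\label{Ex}
One can take for $D$ any elliptic curve with a nontrivial rational torsion point. One can also take $D:y^2=h(x)$, with $h$ squarefree of odd degree at least $3$ and $h(0)=0$, and $u=x$. The proposition then applies to the smooth projective model $C_c$ of
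\[ y_i^2=h(c_ix),\qquad i=1,\dots,n, \]
where $c_i\in k^\times$, whenever these equations define a geometrically irreducible curve. (This forces the $c_i$ to be distinct, and it holds if no two of the $h(c_ix)$ share a nonzero root.)

If $D=E$ is an elliptic curve with $\Sha(k,E)_{\diw}=0$, then $e=\rank\End_k(E)$. By Thm.~\ref{OnePrime}, it suffices that $n>2(d+2)\rank E(k)+e$. Over $\Q$, this reads $n\ge6\rank E(\Q)+2$.

The theorems of Gross--Zagier and Kolyvagin give unconditional cases. The curves $E:y^2=x^3-25x$ and $y^2=x^3-36x$ have analytic rank one, hence rank one and finite Shafarevich--Tate groups. They become isomorphic over $k=\Q(\sqrt{30})$. So $E(k)$ has rank $2$ and $\Sha(k,E)_{\diw}=0$. For this $E$, the result holds for $n\ge8$ over $\Q$ and for $n\ge18$ over $k$.
\end{Examples}

These families contain curves that do not satisfy the hypothesis of Stoll's theorem.

\begin{Proposition}\label{NoRankZero}
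Let $E:y^2=h(x)=x(x^2+\alpha x+\beta)$ be an elliptic curve with $E(k)$ infinite, and let $n\ge2$. There is $c\in(k^\times)^n$ such that $C_c$ is geometrically connected and has a rational point, and every nonzero quotient of its Jacobian has positive rank over $k$.
\end{Proposition}

\begin{proof}
Take $c=(1,b_2^2,\dots,b_n^2)$. For $b$ in a dense open subset $U\subset\Gm^{n-1}$, the $C_c$ form a smooth family $\mathcal C\to U$ of geometrically connected curves of some genus $g\ge2$. After shrinking $U$, the relative Jacobian is isogenous to a product of abelian schemes $\CJ_j$ whose generic fibers are simple over $k(U)$.

We first use Serre's specialization argument \cite[\S10.6]{Serre}. Let $\Gamma$ be the image of $\pi_1(U)$ acting on the $2$-adic Tate module of the relative Jacobian. Its Frattini subgroup is open. By Hilbert's irreducibility theorem, there is $b^0\in U(k)$ with coordinates in $\Q$ at which the Galois group of $k$ surjects onto the Frattini quotient. Choose a finite set $\Sigma$ of finite places whose decomposition groups together meet every conjugacy class of this quotient. By Krasner's lemma, they still do so at every $b\in U(k)$ that is close to $b^0$ at $\Sigma$. No proper subgroup of a finite group meets all conjugacy classes, so the Galois image at $b$ is $\Gamma$. By Faltings' theorem on endomorphisms \cite{FW}, the fibers $\CJ_{j,b}$ are then simple over $k$. Add to $\Sigma$ two places of good reduction with different residue characteristics. Then one integer $M\ge1$ kills the torsion of $\CJ_{j,b}(k)$ for all $j$ and all such $b$.

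The function $w=(x^2-\beta)/2y$ on $E$ has a simple pole at $0$ and satisfies $w(z)^2=x(2z)$. For $z\in E^n$, put $b_i(z)=w(z_i)/w(z_1)$. Then $x=x(2z_1)$, $y_i=y(2z_i)$ is a point $Q(z)$ of the fiber over $b(z)$. The rational map $Q$ from $E^n$ to $\mathcal C$ is generically finite, hence dominant. So for $z$ in a dense open subset of $E^n$, the class $M\bigl((2g-2)Q(z)-K_{C_c}\bigr)$ has nonzero image in every $\CJ_{j,b(z)}$.

It remains to show that the $z\in E(k)^n$ with $b(z)$ close to $b^0$ at $\Sigma$ are Zariski dense. Write $b_i^0=m_1/m_i$ with nonzero integers $m_i$, and let $R\in E(k)$ have infinite order. For $z_i=m_iN!\,R$ and $N\to\infty$, the point $b(z)$ tends to $b^0$ at all places of $\Sigma$. So the set in question is non-empty. Being defined by open conditions at $\Sigma$, it contains a coset of a subgroup of finite index in $E(k)^n$, and such a coset is Zariski dense.
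\end{proof}

\section{Discussion}\label{Disc}

The method of Dem'janenko and Manin bounds the height of the rational points as soon as $n>\rank A(k)$. This suggests the following intermediate step toward Stoll's conjecture, which we have not been able to settle.

\begin{Question}
Let $f_1,\dots,f_n:C\to A$ be independent, with $\Sha(k,A)_{\diw}=0$ and $n>\rank A(k)$. Is $\Ad{C}{k}^\nil=C(k)$? Is $\Ad{C}{k}^\ab=C(k)$?
\end{Question}

Three things separate Thm.~\ref{Main} from a positive answer.

The first is the factor $2(t+1)$ in Thm.~\ref{Trans}. It comes from the quadratic growth in Lemma~\ref{Size} and from the exponent in the Nullstellensatz. For $k=\Q$ and $s=1$, it accounts for the factor $6$ in our bound.

The second is the dependence on $s$. We always have $s\le n(n+1)/2$, and we expect equality for a general curve in $A^n$. In that case $K=0$, and Prop.~\ref{Recip} says nothing. The classes of degree zero that contribute to $s$ are of the same kind as the Chow--Heegner points that Dogra and Le Fourn \cite{DLF} meet when applying quadratic Chabauty to a quotient of the Jacobian. Symmetry can keep $s$ small. For example, suppose that $f_i\circ\iota=-f_i$ for all $i$, where $\iota$ is an involution of $C$. Then each $f_a^*L^2$ is pulled back from $C/\iota$, so $s\le\rank\Pic(C/\iota)$.

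The third is the use of the theta group in Prop.~\ref{Recip}. Abelian descent provides the matrix $\lambda$, but we see no way to obtain the relation between $\lambda$ and the local heights from it alone. For the curves of Prop.~\ref{NoRankZero}, our argument therefore leaves open whether the Brauer set consists of rational points.

\end{document}
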